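\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Var}{Var}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Amoeba Volumes of Random Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

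\begin{abstract}
We prove that the expected volume of the amoeba of the intersection of $k$ random hypersurfaces of degree $d$ in $\mathbb{CP}^{2k}$ is a polynomial of degree $2k$ in $\ln(d)$, up to an error $O(d^{-c})$, and we compute its two leading coefficients. For plane curves, this polynomial is $\frac32(\ln(\pi d)+\gamma)^2$ plus a constant, which we express as an integral. For every $k$, the volume minus its mean converges in law, without rescaling, to a non-Gaussian variable. We also determine up to constant factors the probability that a given point lies in the amoeba, uniformly in the point and in the multidegree.
\end{abstract}

\maketitle

\section{Introduction}

The amoeba $\A$ of a subvariety $V$ of $\mathbb{CP}^n$, introduced in \cite{GKZ}, is the image of $V\cap(\C^\times)^n$ under the map $\Log(z)=(\ln|z_1|,\ldots,\ln|z_n|)$. Its volume is finite when $V$ is half-dimensional. If $n=2k$ and $V$ is a complete intersection of multidegree $(d_1,\ldots,d_k)$, then $\Vol(\A)\le \pi^{2k}(d_1\cdots d_k)^2/2$, by theorems of Passare and Rullg\aa rd \cite{PR} for $k=1$ and of Mikhalkin \cite{Mik} in general. See \cite{Nis} for recent deterministic lower bounds.

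We study this volume when $V$ is the common zero locus of independent Kostlan polynomials $P_1,\ldots,P_k$ of degrees $d_1\le\ldots\le d_k$. A Kostlan polynomial of degree $d$ is
\[ P(X)=\sum_{\alpha\in\N^{n+1},\,|\alpha|=d}\xi_\alpha\binom{d}{\alpha}^{1/2}X^\alpha, \]
where the $\xi_\alpha$ are independent standard complex Gaussian variables. Its law is unitarily invariant. We set $p(t)=\PP(t\in\A)$, so that $\E(\Vol(\A))=\int_{\R^n}p(t)dt$. When all the degrees equal $d$, we write $\A_d$ and $p_d$.

Bayraktar and Ki\c{s}isel \cite{BK} computed the expected volume counted with multiplicities and deduced that $\E(\Vol(\A))\le\pi^{2k}d_1\cdots d_k/2$. We know of no better upper bound in the literature for $k\ge2$. For plane curves, Ki\c{s}isel and Welschinger \cite{KW} discovered that the growth is logarithmic. They proved the upper bound $\frac32\ln(d)^2+9\ln(d)+9$ in every degree, and
\begin{equation}\label{KW}
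\Big(\frac34-o(1)\Big)\ln(d)^2\le \E(\Vol(\A_d))\le \frac32\ln(d)^2+3(1+\ln\pi)\ln(d)+O(1).
\end{equation}

We obtain, for every $k$, an expansion whose error tends to zero. Let $\gamma$ be Euler's constant. Let $\A_\infty\subset\R^n$ be the amoeba of the common zero locus of $k$ independent copies of the Bargmann--Fock entire function $\sum_{\alpha\in\N^n}\xi_\alpha z^\alpha/\sqrt{\alpha!}$, and let $p_\infty(s)=\PP(s\in\A_\infty)$.

\begin{thm}\label{main}
Let $n=2k$. There exist a real polynomial $Q_n$ and $c>0$ such that
\[ \E(\Vol(\A_d))=Q_n(\ln d)+O(d^{-c}). \]
Up to a polynomial of degree at most $n-2$, $Q_n(X)$ equals
\[ \frac{n+1}{n!}\left(kX+\gamma+\ln\Big(\frac{\pi^k\,n!}{2\,k!}\Big)\right)^n. \]
For plane curves,
\[ \E(\Vol(\A_d))=\frac32\big(\ln(\pi d)+\gamma\big)^2-\frac{\pi^2}{8}+3\int_{\R^2}\Big(p_\infty(s)-1+\exp(-\pi e^{s_1+s_2})\Big)ds+O(d^{-c}), \]
and the integral converges absolutely.
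\end{thm}

The upper bound in \eqref{KW} thus exceeds the true value by $3(1-\gamma)\ln(d)+O(1)$. Although the mean has order $\ln(d)^n$, the fluctuations remain of order one in every dimension.

\begin{thm}\label{law}
Let $n=2k$. The limit $W=\lim_{m\to+\infty}\int_{[-m,m]^n}(\mathbf{1}_{\A_\infty}-p_\infty)ds$ exists in $L^2$. As $d\to+\infty$, the variable $\Vol(\A_d)-Q_n(\ln d)$ converges in law, together with all its moments, to the sum of $n+1$ independent copies of $W$. This sum has positive variance and is not Gaussian. Moreover, there exist $c,C>0$ such that for all $d\ge1$ and $x\ge0$,
\[ \PP\big(\Vol(\A_d)\le\E(\Vol(\A_d))-x\big)\le C\exp\big(-e^{cx^{1/n}}\big). \]
\end{thm}

These results rest on two estimates of the density $p$. The first one holds in every multidegree. For $t\in\R^n$, let $1=\rho_0\ge\rho_1\ge\ldots\ge\rho_n$ be the numbers $1,e^{t_1},\ldots,e^{t_n}$, sorted and divided by the largest of them. We set
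\[ \Lambda_j(t)=d_1\cdots d_j\,\rho_1\cdots\rho_{2j}\qquad\text{and}\qquad\Lambda(t)=\min_{1\le j\le k}\Lambda_j(t). \]

\begin{thm}\label{density}
Let $n\ge2k$. There exists $C>0$, depending only on $n$, such that for all $d_1\le\ldots\le d_k$ and all $t\in\R^n$,
\[ \frac{\Lambda(t)}{C+\Lambda(t)}\le p(t)\le C\Lambda(t). \]
\end{thm}

\begin{cor}\label{multi}
Let $n=2k$. Uniformly in $d_1\le\ldots\le d_k$,
\[ \E(\Vol(\A))=(n+1)!\,\Vol(\Omega)+O\big(\ln(2d_k)^{n-1}\big), \]
where $\Omega$ is the polytope $\{0\le u_1\le\ldots\le u_n \mid u_1+\ldots+u_{2j}\le\ln(d_1\cdots d_j)\text{ for }1\le j\le k\}$.
\end{cor}

By Theorem \ref{density}, the expected volume is infinite when $n>2k$, and it vanishes when $n<2k$ for dimensional reasons. The lower estimate of \cite{KW} applies to tori $\Log^{-1}(t)$ all of whose radii are large compared to $1/\sqrt d$. Theorem \ref{density} also covers the thin tori, which carry the other half of the area when $k=1$.

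The second estimate shows that, far from $n+1$ points of $\R^n$, the density $p_d$ is close to the one of a union of $d^k$ independent random linear subspaces. By symmetry, it is enough to state it on $\R^n_-$.

\begin{thm}\label{poisson}
Let $n=2k$. There exist $c,C>0$ such that for all $d\ge1$ and $t\in\R^n_-$,
\[ \left|p_d(t)-\big(1-e^{-d^kp_1(t)}\big)\right|\le C\exp\Big(-c\max_j\big|t_j+\tfrac12\ln d\big|\Big). \]
\end{thm}

To prove it, we force $V$ to pass through a point of a thin torus. With high probability, this adds to the number of intersection points an independent quantity, namely the number of points in which the tangent space of $V$ meets the torus. Such a relation under size biasing is a classical feature of compound Poisson laws \cite{AGK}. Coupling a point process with its Palm version is a standard method of Poisson approximation \cite{CX}, which Beliaev and Hegde \cite{BH} applied to high maxima of Gaussian fields. In one variable, related Poisson limits near a circle appear in \cite{YZ,MS}. We borrow from Nazarov and Sodin \cite{NS} the idea of controlling a zero set through a quantitative transversality which fails with small probability. The Bargmann--Fock function is the usual scaling limit of Kostlan polynomials \cite{BSZ}.

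Our constants are not explicit, so that the numerical bound of \cite{KW} is not superseded in small degrees, and we have not tried to optimize the exponent $c$.

Section \ref{prelim} collects estimates on Kostlan polynomials restricted to a torus. Theorem \ref{density} and Corollary \ref{multi} are proved in Section \ref{secdensity}, Theorems \ref{poisson} and \ref{main} in Section \ref{secexp}, and Theorem \ref{law} in Section \ref{secfluct}.

\section{Preliminaries}\label{prelim}

Unless otherwise stated, $n=2k$. The letters $c,C$ denote positive constants which depend only on $n$ and may change from line to line. The same holds for the constants implicit in $O(\cdot)$ and $\asymp$.

\subsection{Kostlan polynomials on a torus}\label{torus}

The permutations of the homogeneous coordinates act linearly on $\R^n$, preserving the Lebesgue measure and the law of $\A$. The $n+1$ images of $\R^n_-$ tile $\R^n$, and so do the $(n+1)!$ images of the chamber $\mathcal C=\{0\ge t_1\ge\ldots\ge t_n\}$.

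We fix $t\in\mathcal C$, so that $\rho_j=e^{t_j}$. We set $\rho=(\rho_1,\ldots,\rho_n)$ and $S=1+|\rho|^2\in[1,n+1]$. Let $\T=\prod_j\R/2\pi\rho_j\Z$, with its flat metric. We represent its points by vectors $x$ with $|x_j|\le\pi\rho_j$, so that $|x|$ is the distance to the origin. For every $\delta>0$,
\begin{equation}\label{ball}
\Vol\{x\in\T\mid |x|\le\delta\}\le\Vol(\T)\prod_{j=1}^n\min(1,\delta/\rho_j)\le C\delta^{n-1}\rho_n.
\end{equation}
For $x\in\R^n$, we set
\[ \zeta_j(x)=\frac{\rho_j}{\ii}\big(e^{\ii x_j/\rho_j}-1\big),\qquad \varphi(x)=e^{-\ii\rho\cdot x/S},\qquad Z(x)=\frac{\varphi(x)}{\sqrt S}\big(1,\rho+\ii\zeta(x)\big), \]
and $K(x)=\langle Z(x),Z(0)\rangle$. The map $\rho+\ii\zeta$ identifies $\T$ with $\Log^{-1}(t)$, and $Z$ lifts it to the unit sphere of $\C^{n+1}$. A Kostlan polynomial $P$ of degree $d$ gives the field
\begin{equation}\label{fourier}
f(x)=P(Z(x))=\sum_{\alpha\in\N^n,\,|\alpha|\le d}\xi_\alpha\sqrt{\mu_\alpha}\,e^{\ii\eta_\alpha\cdot x},
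\end{equation}
where the exponent of $X_0$ is omitted from $\alpha$, and
\[ \mu_\alpha=\frac{d!}{(d-|\alpha|)!\,\alpha!}\frac{\rho^{2\alpha}}{S^d},\qquad \eta_{\alpha,j}=\frac{\alpha_j-d\rho_j^2/S}{\rho_j}. \]
This field is stationary on $\R^n$, with covariance $K(x-y)^d$. Under the multinomial law $(\mu_\alpha)$, the coordinate $\alpha_j$ is binomial with mean $d\rho_j^2/S$. The vector $\eta_\alpha$ is centered with covariance $d\Sigma$, where $\Sigma=S^{-1}I-S^{-2}\rho\rho^T$ has eigenvalues $S^{-1},\ldots,S^{-1},S^{-2}$. We finally set
\[ \ell=\min(d^{-1/2},\rho_n)\qquad\text{and}\qquad b_{d,j}=\prod_{0\le i<j}(1-i/d)_+^{1/2}. \]

\begin{lem}\label{field}
\begin{enumerate}
\item For $x\in\T$, $|DK(x)|\le C|x|$, $1-|K(x)|^{2d}\asymp\min(1,d|x|^2)$, and $\|D^j(K^d)(x)\|\le Cd^{j/2}e^{-cd|x|^2}$ for $j=0,1,2$.
\item Let $a=d^{-1/2}Df(0)$, a complex Gaussian vector with covariance $\Sigma$. Then
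\begin{equation}\label{decomp}
f=K^df(0)+\sqrt d\,K^{d-1}\varphi\;a\cdot\zeta+g,
\end{equation}
where $f(0)$, $a$ and $g$ are independent and $\E|g(x)|^2\le Cd^2|x|^4$. There is a random variable $M$ with $\E(M^2)\le C$ such that, for $|x|\le c/\sqrt d$, the function $h=g/(\sqrt dK^{d-1}\varphi)$ satisfies
\[ |h(x)|\le M\sqrt d\,|x|^2\qquad\text{and}\qquad|Dh(x)|\le M\sqrt d\,|x|. \]
\item For every multiindex $\beta\ne0$, $\E|\partial^\beta f(x)|^2\le C_\beta\, d\,\ell^{2-2|\beta|}$.
\end{enumerate}
\end{lem}

\begin{pf}
(1) For $w\in\C^n$, let $\Pi w$ be the orthogonal projection of $S^{-1/2}(0,\ii w)$ onto $Z(0)^\perp$. Then $|\Pi w|^2=\langle\Sigma w,w\rangle$, and $Z(x)=K(x)Z(0)+v(x)$ with $v=\varphi\,\Pi\zeta$. Hence $1-|K|^2=|v|^2\asymp|\zeta|^2\asymp|x|^2$. Moreover, $K$ is the characteristic function of a centered vector with covariance $\Sigma$, so that $DK(0)=0$ and $\|D^2K\|\le C$. The estimates follow, $|x|$ being bounded.

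(2) By unitary invariance, for $u\in\C$ and $v\perp Z(0)$ written in orthonormal coordinates,
\[ P(uZ(0)+v)=\sum_{j=0}^du^{d-j}P^{(j)}(\sqrt d\,v),\qquad P^{(j)}(w)=b_{d,j}\sum_{|\beta|=j}\xi'_\beta\frac{w^\beta}{\sqrt{\beta!}}, \]
with independent standard Gaussian $\xi'_\beta$. For $u=K(x)$ and $v=v(x)$, the terms $j=0,1$ are the first two terms of \eqref{decomp}. The others add up to $g=K^dP'(\sqrt d\,v/K)$ where $K\neq 0$, with $P'=\sum_{j\ge2}P^{(j)}$. On the unit ball, $\|D^2P'\|$ is bounded by $C\sum_\beta|\beta|^2|\xi'_\beta|/\sqrt{\beta!}$, which has bounded second moment. Since $|v|\le C|x|$ and $\|Dv\|\le C$, Taylor's formula gives the bounds on $h$. They imply the bound on $\E|g|^2$ for $|x|\le c/\sqrt d$, and $\E|g|^2\le1$ implies it elsewhere.

(3) The left hand side is $\sum_\alpha\mu_\alpha\eta_\alpha^{2\beta}$. The central moment of order $2b$ of a binomial variable with mean $u$ is at most $C_b(u+u^b)$, so that $\sum_\alpha\mu_\alpha\eta_{\alpha,j}^{2b}\le C_b(d\rho_j^{2-2b}+d^b)$. We take $b=|\beta|$ and apply H\"older's inequality.
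\end{pf}

Let $f_i=P_i\circ Z$ and $F=(f_1,\ldots,f_k)$, and let $G=(g_1,\ldots,g_k)$ collect the remainders in \eqref{decomp}. Let $A(x)$ be the complex $k\times n$ matrix with rows $d_i^{-1/2}Df_i(x)$, and $A=A(0)$. Such a matrix defines a real linear map $\R^n\to\C^k=\R^n$. Its determinant, its norm and its least singular value $\sigma$ always refer to this real map, whereas $A\zeta$ denotes the complex matrix product.

Translation by a period of $\T$ multiplies each $f_i$ by a constant of modulus one, which we call a multiplier. The zeros of $F$, its modulus and the singular values of $DF$ are therefore well defined on $\T$. We denote by $N$ the number of zeros of $F$ on $\T$, so that $p(t)=\PP(N>0)$.

\subsection{The Kac--Rice formula}

Let $U\subset\R^m$ be open and let $H$ be a Gaussian element, not necessarily centered, of a finite dimensional space of smooth maps $U\to\R^m$. Assume that $H(x)$ has a density $\phi_x$ for every $x$. Then the zeros of $H$ are almost surely nondegenerate, and for every Borel function $\Phi\ge0$,
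\begin{equation}\label{KR}
\E\sum_{H(x)=0}\Phi(x,H)=\int_U\E\big(\Phi(x,H)\,|\det DH(x)|\;\big|\;H(x)=0\big)\,\phi_x(0)\,dx.
\end{equation}
This is the Kac--Rice formula, see \cite[Chapter 6]{AW}. In finite dimension, it amounts to Sard's theorem and the area formula on the incidence manifold $\{(x,H)\mid H(x)=0\}$.

\begin{lem}\label{mean}
The mean $\lambda=\E(N)$ equals $\displaystyle\frac{\pi^kn!}{k!}\,\frac{d_1\cdots d_k\,\rho_1\cdots\rho_n}{S^{(n+1)/2}}$.
\end{lem}

\begin{pf}
Since $A$ and $F(0)$ are independent, $\lambda=\Vol(\T)\pi^{-k}d_1\cdots d_k\,\E|\det A|$. The $n$ real rows of $A$ are independent with covariance $\Sigma/2$. By Gram--Schmidt orthogonalization,
\[ \E|\det A|=\sqrt{\det\Sigma}\,\prod_{j=1}^n\frac{\Gamma((j+1)/2)}{\Gamma(j/2)}=S^{-(n+1)/2}\frac{n!}{4^kk!}. \]
It remains to use $\Vol(\T)=(2\pi)^n\rho_1\cdots\rho_n$.
\end{pf}

In the rest of Section \ref{prelim}, all the degrees equal $d$. For $t\in\R^n_-$, we use the rescaled coordinates
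\[ r_j=\sqrt d\,e^{t_j},\qquad s_j=\ln r_j,\qquad \bar s=s_1+\ldots+s_n,\qquad\|s\|=\max_j|s_j|. \]
By Lemma \ref{mean}, $\lambda\asymp e^{\bar s}$. Let $A^*$ be a matrix independent of $F$, whose law has density $|\det A|/\E|\det A|$ with respect to the law of $A$. This law does not depend on $d$. The Palm version of $F$ is
\[ F^*=\sqrt d\,K^{d-1}\varphi\,A^*\zeta+G. \]
By \eqref{decomp}, \eqref{KR} and stationarity, every translation invariant functional $\Phi\ge0$ satisfies
\begin{equation}\label{palm}
\E\big(N\,\Phi(F)\big)=\lambda\,\E\big(\Phi(F^*)\big).
\end{equation}

Let $\nu$ be the number of zeros of $A^*\zeta$ on $\T$ and let $\theta=\E(1/\nu)$. When $d=1$, $F^*=\varphi A^*\zeta$. In this case $N\le2^n$ almost surely by B\'ezout's theorem, since $N$ counts nondegenerate solutions of $n$ linear and $n$ quadratic real equations in $\R^{2n}$. Hence $1\le\nu\le2^n$ almost surely. Applying \eqref{palm} in degree one to $\Phi=\mathbf 1_{N>0}/N$, and using that $\lambda$ is proportional to $d^k$, we get for every $d$
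\begin{equation}\label{linear}
d^kp_1(t)=\lambda\theta,\qquad 2^{-n}\le\theta\le1.
\end{equation}

\begin{lem}\label{annulus}
For $R,L\ge1$, the probability that $F^*$ has a zero in $\{R\rho_n\le|x|\le L/\sqrt d\}$ is at most $C/R+CL^{n-1}r_n$. The probability that $A^*\zeta$ has a zero in $\{|x|\ge R\rho_n\}$ is at most $C/R$.
\end{lem}

\begin{pf}
By \eqref{KR}, applied to $F$ conditioned on $F(0)=0$, the zeros of $F^*$ have at $x\ne0$ the intensity
\[ \frac{d^k\,\E\big(|\det A(0)\det A(x)|\;\big|\;F(0)=F(x)=0\big)}{\pi^k(1-|K(x)|^{2d})^k\,\E|\det A|}. \]
The conditioning keeps the entries centered and does not increase their variances. By Lemma \ref{field}, the intensity is thus at most $C(d^k+|x|^{-n})$, and at most $C|x|^{-n}$ if $d=1$. We integrate using \eqref{ball}, which gives $\int_{|x|\ge R\rho_n}|x|^{-n}dx\le C/R$ by dyadic summation.
\end{pf}

\subsection{Stability of zeros}

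For a $C^1$ map $H$ with values in $\C^k$ and for $U\subset\T$, we set
\[ \|H\|_U=\sup_U\big(|H|/\ell+\|DH\|\big)\qquad\text{and}\qquad\mm(H)=\inf_\T\big(|H|/\ell+\sigma(DH)\big). \]
Let $U^+$ be the closed $\ell$-neighborhood of $U$. The next lemma holds for any flat torus and any $\ell>0$.

\begin{lem}\label{homotopy}
Let $H_0$ and $H_1$ be $C^1$ maps with the same multipliers, defined on $\T$ and near $U^+$ respectively. Assume that $\mm(H_0)>2\tau>0$, that $\|H_1-H_0\|_{U^+}\le\tau$, and that neither map vanishes in $U^+\setminus U$. Then they have the same number of zeros in $U$.
\end{lem}

\begin{pf}
Let $H_u=(1-u)H_0+uH_1$ for $u\in[0,1]$. At a zero of $H_u$ in $U^+$, we have $|H_0|\le|H_1-H_0|$, so that $\sigma(DH_u)\ge\mm(H_0)-\|H_1-H_0\|_{U^+}>\tau$. By the implicit function theorem, these zeros move with speed less than $\ell$ and never merge. Each zero of $H_0$ in $U$ can thus be followed up to a zero of $H_1$ in $U^+$, hence in $U$, and conversely.
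\end{pf}

\begin{pro}\label{stable}
For $0<\tau\le1$, $\PP\big(\mm(F)\le\tau\sqrt d\big)\le C\lambda\sqrt\tau$. Moreover, $\PP\big(\mm(A^*\zeta)\le\tau\big)\le C\sqrt\tau$, where $\mm(A^*\zeta)$ is computed with $\ell=\rho_n$.
\end{pro}

\begin{pf}
The field $F'=F-K^dF(0)$ is independent of $F(0)$, and satisfies $F'(0)=0$ and $DF'(0)=\sqrt dA$. Let
\[ M'=1+d^{-1/2}\sup_{|x|\le\ell}\big(\|DF'(x)\|+\ell\|D^2F'(x)\|\big). \]
The derivatives of $F'$ have variances at most those of $F$. By Lemma \ref{field} (3) and the Sobolev inequality applied to $y\mapsto d^{-1/2}DF'(\ell y)$, each moment of $M'$ is bounded independently of $d$ and $t$.

Let $\delta=c\tau\ell$, with $c\le1$ so small that $|K^d|\ge1/2$ on $\{|x|\le\delta\}$. Suppose that $|F(x)|\le\tau\ell\sqrt d$ and $\sigma(DF(x))\le\tau\sqrt d$ at a point of this ball. Then
\begin{align*}
|F(0)|&\le2(|F(x)|+|F'(x)|)\le2M'\tau\ell\sqrt d\le 2M'\tau,\\
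\sqrt d\,\sigma(A)&\le\tau\sqrt d+\|DF'(x)-DF'(0)\|+|D(K^d)(x)|\,|F(0)|\le CM'\tau\sqrt d.
\end{align*}
Integrating first over $F(0)$, we bound the probability of this event by
\[ C(\tau\ell\sqrt d)^n\,\E\Big(M'^n\sqrt{M'\tau/\sigma(A)}\Big)\le C(\tau\ell\sqrt d)^n\sqrt\tau. \]
We have used H\"older's inequality and $\PP(\sigma(A)\le u)\le Cu$. The latter holds because $\sigma(A)\le u$ forces a real row of $A$ to lie within distance $\sqrt n\,u$ of the span of the others. Now $\T$ is covered by $C\Vol(\T)\delta^{-n}$ balls of radius $\delta$, and $d^k\Vol(\T)\asymp\lambda$. The first claim follows by stationarity.

When $d=1$, the first claim, \eqref{palm} and $N\le2^n$ give $\PP(\mm(\varphi A^*\zeta)\le\tau)\le C\sqrt\tau$. Since $|D\varphi|\le1\le1/\ell$, we have $\mm(\varphi A^*\zeta)\le2\,\mm(A^*\zeta)$, whence the second claim.
\end{pf}

\begin{cor}\label{perturb}
Let $H(x)=\sum_{\alpha\in\N^n}H_\alpha e^{\ii\eta_\alpha\cdot x}$, where the random vectors $H_\alpha\in\C^k$ may depend on $F$, and let $\eps=\sum_\alpha(1+|\alpha|)\E|H_\alpha|<+\infty$. The probability that $F$ and $F+H$ have different numbers of zeros on $\T$ is at most $Ce^{n\|s\|}\eps^{1/3}$.
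\end{cor}

\begin{pf}
We may assume that $0<\eps\le1$. Since $d^{-1/2}|\eta_{\alpha,j}|\le\alpha_j/r_j+r_j$ and $d^{-1/2}/\ell\le e^{\|s\|}$, we have $\E\|H\|_\T\le C\sqrt d\,e^{\|s\|}\eps$. We apply Lemma \ref{homotopy} with $U=\T$ and $2\tau=\eps^{2/3}\sqrt d$. By Proposition \ref{stable} and Markov's inequality, its hypotheses fail with probability at most $C(\lambda+e^{\|s\|})\eps^{1/3}$.
\end{pf}

\section{Amoeba density in all multidegrees}\label{secdensity}

\subsection{The upper estimate}

In this subsection, $n\ge2k$.

\begin{pf}[Proof of the upper estimate of Theorem \ref{density}]
A Kostlan hypersurface of degree $d$ meets a given Fubini--Study ball of radius $\delta$ with probability at most $Cd\delta^2$. Indeed, we may assume $\delta$ small. The total volume of the hypersurface is proportional to $d$, so that by unitary invariance its expected volume in the concentric ball of radius $2\delta$ is at most $Cd\delta^{2n}$. If it meets the smaller ball, then this volume is at least $c\delta^{2n-2}$ by Lelong's inequality. The claim follows from Markov's inequality.

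Let $t\in\mathcal C$, $1\le j\le k$ and $\delta=\rho_{2j}$. The torus $\Log^{-1}(t)$ is covered by $C\rho_1\cdots\rho_{2j}\,\delta^{-2j}$ balls of radius $\delta$. By independence, each of them meets all of the first $j$ hypersurfaces with probability at most $Cd_1\cdots d_j\,\delta^{2j}$. Hence $p(t)\le C\Lambda_j(t)$.
\end{pf}

\subsection{The lower estimate}

We use the second moment method, applied to the well conditioned zeros only.

\begin{pf}[Proof of the lower estimate of Theorem \ref{density}]
Let $t\in\mathcal C$. If $n>2k$, we restrict the polynomials to the subspace $\{X_l=\rho_lX_0\text{ for }l>2k\}$. They remain Kostlan in the orthonormal coordinates $(bX_0,X_1,\ldots,X_{2k})$, where $b^2=1+\sum_{l>2k}\rho_l^2\le n+1$. This subspace cuts $\Log^{-1}(t)$ along the torus of radii $\rho_1/b,\ldots,\rho_{2k}/b$. We may thus assume that $n=2k$.

Let $\mathcal G$ be the set of complex $k\times n$ matrices of norm at most $2$ whose upper left $j\times2j$ block satisfies $\sigma\ge1/2$ for every $j\le k$. It is compact, has nonempty interior, and is invariant under multiplication of the rows by constants of modulus one. Let $\psi=\mathbf 1_{\mathcal G}|\det|$, so that $\E\psi(A)\asymp1$. Let $N'$ be the number of zeros $x\in\T$ of $F$ such that $A(x)\in\mathcal G$. By \eqref{KR}, applied to $F$ and to $(x,y)\mapsto(F(x),F(y))$, we have $\E(N')\asymp\Lambda_k$ and
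\[ \frac{\E(N'(N'-1))}{\E(N')^2}=\frac1{\Vol(\T)}\int_\T J(x)dx,\qquad J(x)=\frac{\E\big(\psi(A(0))\psi(A(x))\;\big|\;F(0)=F(x)=0\big)}{(\E\psi(A))^2\prod_i(1-|K(x)|^{2d_i})}. \]
Since $p(t)\ge\E(N')^2/\E(N'^2)$, it suffices to prove that the average of $J$ is at most $1+C/\Lambda$. By Lemma \ref{field},
\begin{equation}\label{Jbound}
J(x)\le C\,\PP\big(A\in\mathcal G\;\big|\;F(0)=F(x)=0\big)\prod_{i=1}^k\max\Big(1,\frac1{d_i|x|^2}\Big).
\end{equation}

(i) Assume that $d_1|x|^2>1$. By Lemma \ref{field} (1), the covariance of $(F(0),A(0),F(x),A(x))$ differs by $O(e^{-cd_1|x|^2})$ from the one of two independent copies of $(F(0),A)$, which is uniformly nondegenerate. The number $J(x)$ is the ratio of the integrals of the compactly supported function $\psi\otimes\psi$ against the two corresponding densities, evaluated at $F(0)=F(x)=0$. Hence $J(x)\le1+Ce^{-cd_1|x|^2}$ when $d_1|x|^2$ exceeds some constant, and \eqref{Jbound} extends this bound to all $d_1|x|^2>1$. By \eqref{ball}, this region contributes at most $1+C/(d_1\rho_1\rho_2)=1+C/\Lambda_1$ to the average.

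(ii) Assume that $d_{j+1}^{-1/2}<|x|\le d_j^{-1/2}$ for some $1\le j\le k$, with the conventions $d_{k+1}=+\infty$ and $\rho_{n+1}=0$. The product in \eqref{Jbound} equals $(d_1\cdots d_j)^{-1}|x|^{-2j}$. We cut this region along the shells $\delta/2<|x|\le\delta$, where $\delta\in2^\Z$ and $\delta\le2d_j^{-1/2}$. By \eqref{ball}, each shell contributes at most
\begin{equation}\label{shell}
\frac C{\Lambda_j}\min\Big(1,\frac{\rho_{2j}}\delta,\frac\delta{\rho_{2j+1}}\Big).
\end{equation}
Let $B$ be a large constant. The shells with $\delta\ge\rho_{2j}/B$ or $\delta\le2B\rho_{2j+1}$ contribute $O(1/\Lambda_j)$ in total, by geometric summation.

In the other shells, $B\rho_{2j+1}\le|x|\le\rho_{2j}/B$. Let $x'=(x_1,\ldots,x_{2j},0,\ldots,0)$. We have $|\zeta_l(x)-x_l|\le x_l^2/\rho_{2j}$ for $l\le2j$, and $|\zeta_l(x)|\le|x_l|\le\pi\rho_{2j+1}$ for $l>2j$. Thus $|\zeta(x)-x'|+|x-x'|\le C|x|/B$. If $A\in\mathcal G$ and $B$ is large enough, the first $j$ coordinates of $A\zeta(x)$ therefore form a vector of norm at least $|x|/4$. Moreover $|K(x)|^{d_j}\ge c$, because $|x|\le\min(1/B,d_j^{-1/2})$. If in addition $F(0)=F(x)=0$, then \eqref{decomp} yields
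\[ \sum_{i\le j}|g_i(x)|^2/d_i\ge c|x|^2. \]
Given $F(0)=F(x)=0$, the left hand side has expectation at most $Cd_j|x|^4$, by Lemma \ref{field} (2) and since this conditioning does not increase second moments. The probability in \eqref{Jbound} is then at most $Cd_j\delta^2$. For these shells, \eqref{shell} thus improves to $Cd_j\delta^2/\Lambda_j$, whose sum over $\delta\le2d_j^{-1/2}$ is again $O(1/\Lambda_j)$. Adding (i) and (ii) completes the proof.
\end{pf}

\subsection{Consequences}

\begin{pf}[Proof of Corollary \ref{multi}]
Theorem \ref{density} gives $|p-\mathbf 1_{\Lambda\ge1}|\le Ce^{-|\ln\Lambda|}$, and $\mathcal C\cap\{\Lambda\ge1\}=-\Omega$. For $m\in\Z$, the set $\mathcal C\cap\{m\le\ln\Lambda\le m+1\}$ lies in a union of $k$ slabs of width at most one. It also lies in $\{\sum_j|t_j|\le k\ln d_k+|m|\}$, since $\Lambda_k\ge\Lambda$. Its volume is thus $O((\ln(2d_k)+|m|)^{n-1})$, and we sum over $m$.
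\end{pf}

From now on, all the degrees equal $d$. The sequence $\ln\Lambda_j$, with $\Lambda_0=1$, is then concave in $j$, so that $\Lambda_j\ge\Lambda_k^{j/k}$. Since $\Lambda_k=e^{\bar s}$, Theorem \ref{density} implies that for every $t\in\R^n_-$,
\begin{equation}\label{tails}
p_d(t)\le Ce^{\bar s}\qquad\text{and}\qquad1-p_d(t)\le Ce^{-\bar s/k}.
\end{equation}

\section{Asymptotic expansion}\label{secexp}

\subsection{Proof of Theorem \ref{poisson}}

\begin{pro}\label{thin}
For all $d\ge1$ and $t\in\mathcal C$, $\;\big|1-p_d(t)-e^{-d^kp_1(t)}\big|\le C\lambda(1+\lambda)\,r_n^{1/8}$.
\end{pro}

\begin{pf}
Both $p_d$ and $1-e^{-d^kp_1}$ lie in $[0,\lambda]$, so that we may assume $\eps=r_n$ smaller than any given constant. Then $\ell=\rho_n=\eps/\sqrt d$. Let $N^*$ be the number of zeros of $F^*$. We first prove that
\begin{equation}\label{coupling}
\delta:=\PP(N^*\ne N+\nu)\le C(1+\lambda)\eps^{1/8}.
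\end{equation}
We set $R=\eps^{-1/4}$, $L=\eps^{-1/(2n)}$, $U_0=\{|x|\le R\rho_n\}$ and $U_1=\{|x|\ge L/\sqrt d\}$. The neighborhoods $U_0^+\subset\{|x|\le2\eps^{3/4}/\sqrt d\}$ and $U_1^+\subset\{|x|\ge L/(2\sqrt d)\}$ are disjoint.

(i) By \eqref{ball}, the expected number of zeros of $F$ outside $U_1$ is at most $CL^{n-1}\eps\le C\eps^{1/2}$. Together with Lemma \ref{annulus}, this shows that with probability $1-O(\eps^{1/4})$, the zeros of $F$ lie in $U_1$, those of $A^*\zeta$ in $U_0$, and those of $F^*$ in $U_0\cup U_1$. We work on this event.

(ii) Near $U_0^+$, the map $F^*$ has the same zeros as the periodic map $A^*\zeta+h$, where $h=G/(\sqrt dK^{d-1}\varphi)$. By Lemma \ref{field} (2), $\E\|h\|_{U_0^+}\le CR^2\eps=C\eps^{1/2}$. We apply Lemma \ref{homotopy} with $H_0=A^*\zeta$ and $\tau=\eps^{1/4}$. By Proposition \ref{stable} and Markov's inequality, $F^*$ has exactly $\nu$ zeros in $U_0$, outside an event of probability $O(\eps^{1/8})$.

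(iii) We have $F-F^*=K^dF(0)+\sqrt dK^{d-1}\varphi\,(A-A^*)\zeta$. By Lemma \ref{field} (1),
\[ \E\|F-F^*\|_{U_1^+}\le C\sqrt d\,\eps^{-1}e^{-cL^2}\le C\sqrt d\,\eps^2. \]
We apply Lemma \ref{homotopy} with $H_0=F$ and $\tau=\eps\sqrt d$. In the same way, $F^*$ has exactly $N$ zeros in $U_1$, outside an event of probability $O(\eps+\lambda\eps^{1/2})$. This proves \eqref{coupling}.

For $u\in[0,1]$, let now $\Psi(u)=\E(u^N)$ and $I(u)=\lambda\,\E(u^\nu/\nu)\geq 0$. By \eqref{palm}, $\Psi'(u)=\lambda\,\E(u^{N^*-1})$. Since $N$ and $\nu$ are independent, $I'(u)\Psi(u)=\lambda\,\E(u^{N+\nu-1})$. Hence $|(\Psi e^{-I})'|\le\lambda\delta$, and integration over $[0,1]$ gives $|\Psi(0)-e^{-I(1)}|\le\lambda\delta$. Finally $\Psi(0)=1-p_d(t)$, and $I(1)=d^kp_1(t)$ by \eqref{linear}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{poisson}]
We may assume that $t\in\mathcal C$. If $|\bar s|\ge\|s\|/(64n)$, the result follows from \eqref{tails}, since $d^kp_1\asymp e^{\bar s}$ by \eqref{linear}. Otherwise $s_n\le-\|s\|/(2n)$. Indeed, either $s_n=-\|s\|$, or $s_1=\|s\|$ and $(n-1)s_n\le\bar s-s_1\le-\|s\|/2$. The bound of Proposition \ref{thin} is then at most $C\exp\big(\frac{\|s\|}{32n}-\frac{\|s\|}{16n}\big)$.
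\end{pf}

\subsection{Linear subspaces}

We now describe $p_1$ up to infinity in the chamber $\mathcal C$, which we parameterize by the ratios $q_i=\rho_i/\rho_{i-1}\in(0,1]$. We call two vectors $q,q'\in[0,1]^n$ \emph{$\eps$-close} if for each $i$, either $q_i=q'_i$ or $\max(q_i,q'_i)\le\eps$.

\begin{lem}\label{theta}
If $q,q'\in(0,1]^n$ are $\eps$-close, then $|\theta(q)-\theta(q')|\le C\eps^{1/8}$. Moreover, $\theta(q)$ converges to $1/2$ as $q\to0$. When $n=2$, $\theta$ is constant and equal to $1/2$.
\end{lem}

\begin{pf}
We may assume $\eps$ small. Let $\kappa_j=\rho_n/\rho_j$. The $\rho_j$ and $\kappa_j$ are products of some of the $q_i$, so that $\rho,\rho'$ are $\eps$-close, and so are $\kappa,\kappa'$. The matrix $\Sigma$ is smooth and positive definite in $\rho\in[0,1]^n$. The two laws of $A^*$ are thus at total variation distance $O(\eps)$, and we couple the two matrices so that they coincide with probability $1-O(\eps)$.

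In the variable $y=x/\rho_n$, $\nu$ counts the zeros of $A^*\zeta^\kappa$ on $\prod_j\R/2\pi\kappa_j^{-1}\Z$, where $\zeta_j^\kappa(y)=(e^{\ii\kappa_jy_j}-1)/(\ii\kappa_j)$. This rescaling preserves $\mm$ if we take $\ell=1$. Let $R=\eps^{-1/4}$. The balls $\{|y|\le3R\}$ of the two tori can be identified, since the circle factors which differ have length at least $2\pi/\eps$. On this ball, $\zeta^\kappa-\zeta^{\kappa'}$ has $C^1$ norm at most $C\eps R^2=C\eps^{1/2}$. By Lemma \ref{annulus}, all the zeros of both maps lie in $U=\{|y|\le R\}$ with probability $1-O(\eps^{1/4})$. Lemma \ref{homotopy} with $\tau=\eps^{1/4}$ and Proposition \ref{stable} then show that the two values of $\nu$ agree with probability $1-O(\eps^{1/8})$. This proves the first claim.

For $q\in(0,\eps]^n$, we compare in the same way $\zeta^\kappa$ with the map $\zeta^0(y)=(y_1,\ldots,y_{n-1},(e^{\ii y_n}-1)/\ii)$ on $\R^{n-1}\times\R/2\pi\Z$. Let $w\in\R^n$ solve $A^*w=\ii A^*e_n$, where $e_n$ is the last basis vector. The equation $A^*\zeta^0(y)=0$ reads
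\[ (y_1,\ldots,y_{n-1},\sin y_n)=-(1-\cos y_n)\,w. \]
It has exactly two solutions, given by $y_n=0$ and by $\cot(y_n/2)=-w_n$. Their norms are at most $\pi+2\|A^*\|/\sigma(A^*)$, so that both lie in $U$ with probability tending to one as $\eps\to0$. Hence $\PP(\nu=2)\to1$.

When $n=2$ and $A^*=(a_1,a_2)$, the maps $a_1\zeta_1$ and $-a_2\zeta_2$ parameterize two circles of $\C$ which cross transversely at the origin. They meet twice, so that $\nu=2$.
\end{pf}

By Lemma \ref{mean} and \eqref{linear},
\begin{equation}\label{omega}
p_1(t)=\rho_1\cdots\rho_n\,\omega(q)\quad\text{on }\mathcal C,\qquad\text{where}\quad\omega=\frac{\pi^kn!}{k!}\,\theta\,S^{-(n+1)/2}\asymp1.
\end{equation}
By Lemma \ref{theta}, $\omega$ extends to $[0,1]^n$, by letting the relevant coordinates tend to zero. The extension satisfies $\omega(0)=\pi^kn!/(2\,k!)$ and
\begin{equation}\label{holder}
|\omega(q)-\omega(q')|\le C\eps^{1/8}\qquad\text{whenever $q,q'\in[0,1]^n$ are $\eps$-close.}
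\end{equation}

\begin{pro}\label{polynomial}
There is a polynomial $\widetilde Q$ such that for $L\ge0$,
\[ \int_{\R^n}\big(1-\exp(-e^Lp_1(t))\big)dt=\widetilde Q(L)+O(e^{-cL}). \]
The polynomial $\widetilde Q(L)-\frac{n+1}{n!}(L+\gamma+\ln\omega(0))^n$ has degree at most $n-2$, and it equals $-\pi^2/8$ when $n=2$.
\end{pro}

\begin{pf}
On $\mathcal C$, we use the variables $v_i=-(n+1-i)\ln q_i\in\R_+$, for which $dt=dv/n!$ and $\rho_1\cdots\rho_n=\exp(-\sum v_i)$. With $\Phi(y,q)=1-\exp(-e^y\omega(q))$, the integral equals
\[ (n+1)\int_{\R^n_+}\Phi\Big(L-\sum_iv_i,\;q\Big)dv. \]
For $I\subset\{1,\ldots,n\}$, let $q^I$ be obtained from $q$ by setting to zero the coordinates outside $I$. By inclusion-exclusion, $\Phi=\sum_J\Phi_J$, where
\[ \Phi_J(y,q)=\sum_{I\subset J}(-1)^{|J\setminus I|}\Phi(y,q^I) \]
depends only on $y$ and $(q_i)_{i\in J}$. We let $T_J=\int_{\R^n_+}\Phi_J(L-\sum v_i,q)dv$.

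Let $\mathcal E$ be a standard exponential variable. Then $\Phi_\emptyset(y,q)=\PP(\mathcal E\le e^y\omega(0))$, so that
\[ T_\emptyset=\frac1{n!}\E\big((L+\ln\omega(0)-\ln\mathcal E)_+^n\big)=\frac1{n!}\E\big((L+\ln\omega(0)-\ln\mathcal E)^n\big)+O(e^{-L}). \]
Since $-\ln\mathcal E$ has mean $\gamma$, this provides the two leading terms of $\widetilde Q$.

Let now $J\ne\emptyset$, $v_J=\sum_{i\in J}v_i$ and $m=n-|J|$. For each $i\in J$, we can pair the terms $I$ and $I\cup\{i\}$ of $\Phi_J$. By \eqref{holder} and $\omega\asymp1$, this gives
\begin{equation}\label{PhiJ}
|\Phi_J(y,q)|\le Ce^{-|y|}\min_{i\in J}q_i^{1/8}\le Ce^{-|y|-cv_J}.
\end{equation}
If $m=0$, it follows that $T_J=O(e^{-cL})$. If $m\ge1$, we integrate the variables outside $J$ along the level sets of their sum, and get
\[ T_J=\int_{\R_+^J}\int_{-\infty}^{L-v_J}\Phi_J(y,q)\frac{(L-v_J-y)^{m-1}}{(m-1)!}\,dy\prod_{i\in J}dv_i. \]
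By \eqref{PhiJ}, extending the inner integral to $\R$ changes $T_J$ by $O(e^{-cL})$. The result is a polynomial in $L$ of degree at most $m-1\le n-2$.

When $n=2$, $\omega(q)=\pi(1+q_1^2+q_1^2q_2^2)^{-3/2}$. The variance of $\ln\mathcal E$ is $\pi^2/6$, so that the polynomial part of $T_\emptyset$ is $\frac12(L+\gamma+\ln\pi)^2+\pi^2/12$. Moreover $\Phi_{\{2\}}=0$, and by Frullani's formula the polynomial part of $T_{\{1\}}$ is
\[ \int_0^{+\infty}\ln\frac{\omega(q_1,0)}{\omega(0)}\,dv_1=-\frac32\int_0^{+\infty}\ln(1+e^{-v_1})dv_1=-\frac{\pi^2}8. \]
The constant is thus $3(\pi^2/12-\pi^2/8)=-\pi^2/8$.
\end{pf}

\subsection{The Bargmann--Fock limit}

In the coordinates $s$, the sector $\R^n_-$ becomes $\mathcal S_d=(-\infty,\frac12\ln d]^n$. We set $\chi_d(s)=\mathbf 1_{\A_d}(t)$ on $\mathcal S_d$, and $\chi_\infty=\mathbf 1_{\A_\infty}$. Let $\xi_\alpha\in\C^k$ be the Gaussian coefficients of $F$ in \eqref{fourier}, and let $\xi^\infty_\alpha\in\C^k$ be those of the map $F_\infty(z)=\sum_\alpha\xi^\infty_\alpha z^\alpha/\sqrt{\alpha!}$ defining $\A_\infty$.

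\begin{pro}\label{BF}
In any coupling such that $\xi_\alpha=\xi_\alpha^\infty$ for $|\alpha|<d/2$, and for every $s\in\mathcal S_d$,
\[ \PP\big(\chi_d(s)\ne\chi_\infty(s)\big)\le Ce^{C\|s\|}d^{-1/3}. \]
\end{pro}

\begin{pf}
We may assume that $t\in\mathcal C$, and that $|r|^4\le d$, the bound being trivial otherwise. Then $S^{-d}=(1+|r|^2/d)^{-d}\le Ce^{-|r|^2}$. We have $\chi_\infty(s)=1$ if and only if the map
\[ S^{-d/2}\varphi(x)^dF_\infty\big(\sqrt d(\rho+\ii\zeta(x))\big)=\sum_\alpha\xi_\alpha^\infty S^{-d/2}\frac{r^\alpha}{\sqrt{\alpha!}}e^{\ii\eta_\alpha\cdot x} \]
has a zero on $\T$. We write this map as $F+H$. Since $\sqrt{\mu_\alpha}=b_{d,|\alpha|}S^{-d/2}r^\alpha/\sqrt{\alpha!}$ and $0\le1-b_{d,j}\le j^2/d$, the coefficients of $H$ satisfy
\[ \E|H_\alpha|\le C\frac{|\alpha|^2}d\sqrt{\mu^\infty_\alpha},\qquad\text{where}\quad\mu_\alpha^\infty=e^{-|r|^2}\frac{r^{2\alpha}}{\alpha!}. \]
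This holds also for $|\alpha|\ge d/2$, because then $|\alpha|^2/d\ge1/4$. Under the law $(\mu^\infty_\alpha)$, $|\alpha|$ is a Poisson variable with mean $|r|^2$. As $\sum_\alpha(1+|\alpha|)^{-n-1}$ converges, the Cauchy--Schwarz inequality gives
\[ \sum_\alpha(1+|\alpha|)\E|H_\alpha|\le\frac Cd\Big(\sum_\alpha(1+|\alpha|)^{n+7}\mu^\infty_\alpha\Big)^{1/2}\le\frac{Ce^{C\|s\|}}d. \]
The result follows from Corollary \ref{perturb}.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

For $s\in\mathcal S_d$, let $\Delta_d(s)=p_d(t)-1+e^{-d^kp_1(t)}$. By symmetry and Proposition \ref{polynomial},
\[ \E(\Vol(\A_d))=\widetilde Q(k\ln d)+(n+1)\int_{\mathcal S_d}\Delta_d(s)ds+O(d^{-c}). \]
For $s_1\ge\ldots\ge s_n$, \eqref{omega} reads $d^kp_1(t)=e^{\bar s}\omega(r_1/\sqrt d,r_2/r_1,\ldots,r_n/r_{n-1})$. For such $s$, we set
\[ \Delta_\infty(s)=p_\infty(s)-1+\exp\big(-e^{\bar s}\omega(0,r_2/r_1,\ldots,r_n/r_{n-1})\big), \]
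and we extend $\Delta_\infty$ to a symmetric function on $\R^n$. By Proposition \ref{BF} and \eqref{holder},
\[ |\Delta_d(s)-\Delta_\infty(s)|\le Ce^{C\|s\|}d^{-1/16}\qquad\text{on }\mathcal S_d. \]
By Theorem \ref{poisson}, $|\Delta_d(s)|\le Ce^{-c\|s\|}$, and this bound passes to the limit $\Delta_\infty$. We use the first estimate for $\|s\|\le\delta\ln d$, where $\delta>0$ is a small constant, and the second one elsewhere. This gives $\int_{\mathcal S_d}\Delta_d=\int_{\R^n}\Delta_\infty+O(d^{-c})$. The theorem thus holds with
\[ Q_n(X)=\widetilde Q(kX)+(n+1)\int_{\R^n}\Delta_\infty(s)ds. \]
When $n=2$, $\omega(0,q_2)=\pi$, which gives the formula for plane curves. \hfill$\Box$

\section{Fluctuations}\label{secfluct}

Let $W_d=\Vol(\A_d\cap\R^n_-)-\E(\Vol(\A_d\cap\R^n_-))$. We write $W_d=\sum_{m\ge1}Y_{d,m}$, where
\[ Y_{d,m}=\int_{\mathcal S_{d,m}}(\chi_d-\E\chi_d)ds,\qquad\mathcal S_{d,m}=\{s\in\mathcal S_d\mid m-1\le\|s\|<m\}. \]
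We define $Y_{\infty,m}$ in the same way, with $\mathcal S_\infty=\R^n$. Note that $|Y_{d,m}|\le Cm^{n-1}$.

\subsection{Concentration in distant shells}

\begin{pro}\label{shells}
There exists $a>0$, depending only on $n$, such that for all $d,m\ge1$, one can write $Y_{d,m}=Y'+Y''$ with
\[ 0\le Y'\le Cm^{n-1},\qquad\E(Y')\le Ce^{-am},\qquad\PP\big(|Y''|>Ce^{-am}\big)\le C\exp(-e^{am}). \]
\end{pro}

\begin{pf}
We may assume $m$ large. Let $Y'$ be the integral of $\chi_d$ over $\mathcal S_{d,m}\cap\{\bar s\le-\|s\|/2\}$. By \eqref{tails}, $\E(Y')\le Cm^{n-1}e^{-m/2}$. By symmetry, it remains to prove the last estimate for $\int_B(\chi_d-\E\chi_d)$, where
\[ B=\{s\in\mathcal S_{d,m}\mid\bar s>-\|s\|/2,\ s_1\ge\ldots\ge s_n\}. \]
On $B$, either $s_1=\|s\|$, or $s_n=-\|s\|$ and $(n-1)s_1\ge\|s\|/2$. In both cases $s_1\ge\|s\|/(2n)$. The mean $u(s)=r_1^2/S$ of $\alpha_1$ under $(\mu_\alpha)$ is therefore at least $u_0=e^{(m-1)/n}/(n+1)$.

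We delete from the expansion \eqref{fourier} of $F$ the terms such that $|\alpha_1-u|>u^{3/4}$. Let $\widetilde\chi(s)$ be the indicator that the resulting map has a zero on $\T$. By Chernoff's bound, the deleted indices have total $\mu$-mass at most $2e^{-\sqrt{u_0}/3}$. Under $(\mu_\alpha)$, $|\alpha|$ is binomial with mean at most $ne^{2m}$. Two applications of the Cauchy--Schwarz inequality give
\[ \sum_{\alpha\text{ deleted}}(1+|\alpha|)\sqrt{\mu_\alpha}\le C\Big(\sum_\alpha(1+|\alpha|)^{2n+6}\mu_\alpha\Big)^{1/4}e^{-\sqrt{u_0}/12}\le Ce^{Cm-\sqrt{u_0}/12}. \]
By Corollary \ref{perturb},
\begin{equation}\label{truncation}
\E\int_B|\chi_d-\widetilde\chi|\,ds\le Ce^{-c\sqrt{u_0}}.
\end{equation}

Let $w=4u_0^{-1/4}$ and $B_l=\{s\in B\mid lw\le\ln u(s)<(l+1)w\}$ for $l\in\Z$. The variable $\int_{B_l}\widetilde\chi$ depends only on the $\xi_\alpha$ such that $(l-\frac12)w<\ln\alpha_1<(l+\frac32)w$. These variables are thus independent when $l$ runs over the even integers, and likewise over the odd ones. On $\mathcal S_d$, $\partial\ln u/\partial s_1=2(1-e^{2t_1}/S)\ge1$. Hence $\Vol(B_l)\le Cm^{n-1}w$ and $\sum_l\Vol(B_l)^2\le Cm^{2n-2}w$. Hoeffding's inequality, applied to each parity, yields
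\[ \PP\Big(\Big|\int_B(\widetilde\chi-\E\widetilde\chi)ds\Big|>w^{1/4}\Big)\le4\exp\big(-c\,m^{2-2n}w^{-1/2}\big). \]
As $w\asymp e^{-m/(4n)}$, the result follows from this estimate, \eqref{truncation} and Markov's inequality.
\end{pf}

\subsection{A lower estimate of the variance}

\begin{pro}\label{variance}
$\liminf_{d\to+\infty}\Var(W_d)>0$.
\end{pro}

\begin{pf}
Let $R$ be large and $d\ge R^2$. We add $e^{R^2}X_0^d$ to $P_1$, and denote by $\widehat p$ the density of the new amoeba. This shifts one standard Gaussian coefficient by $e^{R^2}$, so that the new law has, with respect to the old one, a density of $L^2$ norm $\exp(e^{2R^2})$. By the Cauchy--Schwarz inequality,
\[ \Big|\int_{\mathcal S_d}(\widehat p-p_d)ds\Big|\le\exp(e^{2R^2})\sqrt{\Var(W_d)}. \]
It suffices to find $R$ such that this integral is at most $-1$ for all $d\ge R^2$.

On $\T$, the shift adds to $F$ the map $H=(y\,e^{\ii\eta_0\cdot x},0,\ldots,0)$, where $y=e^{R^2}S^{-d/2}$. We have $|\eta_0|\le\sqrt d\,|r|$ and
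\[ e^{R^2-|r|^2/2}\le y\le e^{R^2-|r|^2/(2n+2)}. \]
By \eqref{KR} and the independence of $F(x)$ and $DF(x)$,
\begin{equation}\label{shift}
\widehat p\le Ce^{\bar s}(1+y|r|)^ne^{-y^2}\le Ce^{\bar s}(1+|r|)^ne^{-y^2/2}.
\end{equation}
Note that $e^{\bar s}ds=dr$. We set $R'=2\sqrt{n+1}\,R$ and split $\mathcal S_d$ into three regions.

(i) If $|r|\le R$, then $y^2\ge e^{R^2}$, so that $\widehat p$ has integral $O(1)$ over this region by \eqref{shift}. The region contains the cube $[0,\ln(R/\sqrt n)]^n$, on which $p_d\ge c$ by Theorem \ref{density}. The integral of $p_d$ is thus at least $c\ln(R)^n$.

(ii) If $R\le|r|\le R'$, the numbers $w_j=\ln R'-s_j$ are nonnegative and the smallest of them is bounded by a constant. By \eqref{shift}, $\widehat p\le\min(1,CR^{2n}e^{-\sum w_j})$, whose integral over this region is $O(\ln(R)^{n-1})$.

(iii) If $|r|\ge R'$, then $y\le e^{-|r|^2/(4n+4)}$. We have $\|H\|_\T\le\tau\sqrt d$ with $\tau=y\,(1+|r|+1/\min_jr_j)$, and
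\[ \widehat p-p_d\le Ce^{\bar s}(1+|r|)^n\sqrt\tau. \]
This follows from Lemma \ref{homotopy} and Proposition \ref{stable} if $\tau\le1/2$, and from \eqref{shift} otherwise. The right hand side has integral $O(1)$, since $r_j^{-1/2}$ is integrable at the origin.

Altogether, $\int_{\mathcal S_d}(\widehat p-p_d)ds\le-c\ln(R)^n+C\ln(R)^{n-1}$, which is at most $-1$ for $R$ large.
\end{pf}

\subsection{Proof of Theorem \ref{law}}

Proposition \ref{shells} gives $\E|Y_{d,m}|\le Ce^{-cm}$. Since $|Y_{d,m}|\le Cm^{n-1}$, it follows that for every $j\ge1$,
\[ \|Y_{d,m}\|_{L^j}\le Cm^{n-1}e^{-cm/j}. \]
Let us couple the systems of all degrees $d$ with a single $F_\infty$, as in Proposition \ref{BF}. For fixed $m$, this proposition shows that $Y_{d,m}\to Y_{\infty,m}$ in $L^1$, hence in every $L^j$. The above bound thus holds for $Y_{\infty,m}$ as well. We deduce that the series $W=\sum_mY_{\infty,m}$ converges in every $L^j$, and that $W_d\to W$ in every $L^j$.

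This coupling only constrains the coefficients of the monomials in which $X_0$ has exponent greater than $d/2$. The $n+1$ sets of monomials attached in this way to $X_0,\ldots,X_n$ are disjoint. We can therefore couple the $n+1$ sectors simultaneously with independent copies of $F_\infty$. Then $\Vol(\A_d)-\E(\Vol(\A_d))$ converges in every $L^j$ to the sum of $n+1$ independent copies of $W$. By Theorem \ref{main}, so does $\Vol(\A_d)-Q_n(\ln d)$. Proposition \ref{variance} gives $\Var(W)>0$.

Finally, let $x$ be large and $m_0=\lfloor cx^{1/n}\rfloor$, with $c$ so small that $\sum_{m\le m_0}|Y_{d,m}|\le x/2$. If $W_d\le-x$, then for some $m>m_0$ the variable $Y''$ of Proposition \ref{shells} is less than $-Ce^{-am}$, because $Y'\ge0$. Hence
\[ \PP(W_d\le-x)\le C\sum_{m>m_0}\exp(-e^{am})\le C\exp\big(-e^{cx^{1/n}}\big). \]
A union bound over the $n+1$ sectors gives the stated tail estimate, which is trivial for bounded $x$. The limit law inherits it. Its lower tail is thus lighter than the one of any Gaussian law with positive variance, so that it is not Gaussian. \hfill$\Box$

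\begin{thebibliography}{99}

\bibitem{AGK} R. Arratia, L. Goldstein and F. Kochman, \emph{Size bias for one and all}, Probab. Surv. 16 (2019), 1--61.

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem{BK} T. Bayraktar and A. U. \"O. Ki\c{s}isel, \emph{Expected multivolumes of random amoebas}, arXiv:2304.01530.

\bibitem{BH} D. Beliaev and A. Hegde, \emph{High local maxima of stationary smooth Gaussian fields}, arXiv:2602.20434.

\bibitem{BSZ} P. Bleher, B. Shiffman and S. Zelditch, \emph{Universality and scaling of correlations between zeros on complex manifolds}, Invent. Math. 142 (2000), 351--395.

\bibitem{CX} L. H. Y. Chen and A. Xia, \emph{Stein's method, Palm theory and Poisson process approximation}, Ann. Probab. 32 (2004), 2545--2569.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

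\bibitem{KW} A. U. \"O. Ki\c{s}isel and J.-Y. Welschinger, \emph{Amoeba measures of random plane curves}, arXiv:2403.00374.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, \emph{Random polynomials: the closest roots to the unit circle}, arXiv:2010.10869.

\bibitem{Mik} G. Mikhalkin, \emph{Amoebas of half-dimensional varieties}, arXiv:1412.4658.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem{Nis} M. Nisse, \emph{On the volume of amoebas of complete intersections}, arXiv:2611.20829.

\bibitem{PR} M. Passare and H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem{YZ} O. Yakir and O. Zeitouni, \emph{The minimum modulus of Gaussian trigonometric polynomials}, arXiv:2006.08943.

\end{thebibliography}

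\end{document}
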